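\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\shT}{\mathscr{T}}
\newcommand{\shU}{\mathcal{U}}
\newcommand{\shW}{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\title[A short proof of Hwang's theorem]{A short proof of Hwang's theorem on base manifolds of Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang proved that projective space is the only smooth base of a Lagrangian fibration of an irreducible holomorphic symplectic manifold. We deduce this from the Cho--Miyaoka--Shepherd-Barron criterion and two elementary estimates for the Hodge metric, with no analysis of singular fibers or of monodromy.
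\end{abstract}

\maketitle

\section{Introduction}

Consider an irreducible holomorphic symplectic manifold $X$ of dimension $2n$, not necessarily projective, and a Lagrangian fibration $f\colon X\to B$. Thus $f$ is surjective with connected fibers, and its smooth fibers are Lagrangian. Our aim is a short proof of the following theorem, due to Hwang \cite{Hwang} for projective $X$ and extended to the K\"ahler case by Greb and Lehn \cite{GL}.

\begin{thm}[Hwang]\label{main}
If the base $B$ is smooth, then it is isomorphic to $\PP^n$.
\end{thm}

We assume throughout that $B$ is smooth. Besides textbook material, we use two results, both of which also underlie the proofs of Bakker--Schnell \cite{BS} and Li--Tosatti \cite{LT}. The first lists the basic properties of the base \cite{Matsushita}; for the K\"ahler case, see \cite[Prop.~1.6 and Lem.~1.8]{HM}.

\begin{thm}[Matsushita]\label{thm:base}
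The base $B$ is a simply connected Fano manifold with $\Pic(B)\cong\Z$, and $H^0(B,\Omega_B^r)=0$ for all $r>0$.
\end{thm}

In particular, $B$ is uniruled. The second result recognizes projective space by the degrees of its rational curves \cite[Cor.~0.4(11)]{CMSB}; see also \cite{Kebekus}.

\begin{thm}[Cho--Miyaoka--Shepherd-Barron]\label{thm:CMSB}
A uniruled projective manifold of dimension $n$ is isomorphic to $\PP^n$ if all rational curves that meet some fixed dense Zariski open subset have anticanonical degree at least $n+1$.
\end{thm}

The overall plan is Hwang's, in the form given to it in \cite{BS,LT}. Let $B^\circ\subseteq B$ be the set of regular values of $f$. The period lattices of the fibers give the real cotangent bundle of $B^\circ$ a flat connection. Along a general rational curve of minimal degree, the global sections of $\Omega_B^1$ span a trivial subbundle of some rank $r$, and by Theorem~\ref{thm:CMSB} it suffices to prove $r=0$. One shows (1) that this subbundle stays flat as the curve moves, so that it lives on a finite covering $Z\to B$; and (2) that this covering is unramified.

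What is new here is how these two steps are proved. Both come from a pair of estimates (Lemma~\ref{lem:estimates}): the Hodge metric on the tangent bundle is bounded below, and it is locally integrable, even on a branched covering. Step (1) then follows from the maximum principle and the extension theorem for $L^2$ holomorphic functions. Step (2) is the hardest part of \cite{BS}, and is quoted from earlier work in \cite{LT}. We observe that two flat complex subbundles make a constant angle with each other. Two branches that came together along a ramification divisor $\{s=0\}$ could keep a nonzero angle only if $1/s$ were square integrable, which it is not.

As a result, we need neither Matsushita's computation of $R^if_*\shO_X$, nor Hodge modules, nor Schmid's theorems on degenerations, nor the theorem of the fixed part. We also do without Voisin's irreducibility theorem, the theorems of Araujo and Hwang on linear varieties of minimal rational tangents, and any reduction to the projective case.

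\begin{remark}
Another route to Theorem~\ref{main} has emerged from the preprint \cite{OAI}, which announces the result without the smoothness hypothesis. As Liu points out \cite[Prop.~3.1 and Rem.~3.2]{Liu}, one can deform $X$ until it acquires a second Lagrangian fibration, so that $B$ is dominated by an abelian variety, and then apply \cite{DHP}. The deformation requires the theory of the monodromy group of $X$, the description of the K\"ahler cone by MBM classes, and a semiampleness theorem. The result of \cite{DHP} rests in turn on a theorem of Hwang and Mok \cite{HwangMok}, itself proved with minimal rational curves. None of this is used below.
\end{remark}

\subsection*{Outline}
Section~\ref{sec:metric} introduces the connection and the metric and proves the two estimates. Section~\ref{sec:curves} carries out step (1). We construct the covering in Section~\ref{sec:cover}, and rule out its ramification in Section~\ref{sec:ramification}. The theorem follows in Section~\ref{sec:proof}.

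\subsection*{Notation and terminology}
A \emph{rational curve} is a nonconstant morphism $g\colon\PP^1\to B$, and its \emph{degree} is $\deg g^*\shT_B$. If a space $S$ maps to $B$, then $S^\circ$ is the preimage of $B^\circ$. We write $\sigma$ for the symplectic form and $X_b$ for the fiber over $b$. We fix a K\"ahler form $\omega$ on $X$ and a smooth hermitian metric $|\cdot|$ on $B$. Real and holomorphic tangent spaces are identified in the usual way. The letter $C$ denotes a positive constant that may change from line to line.

\section{The Hodge metric on the base}\label{sec:metric}

We begin by recalling the classical structure on the base of an integrable system \cite{DW,Freed}. A covector $\xi\in T_b^*B$ determines a section $\xi^\sharp$ of $\shT_X|_{X_b}$ by the rule $\sigma(-,\xi^\sharp)=f^*\xi$. For $b\in B^\circ$, the Arnold--Liouville theorem says that the flows of the $\xi^\sharp$ define a transitive action of $T_b^*B$ on $X_b$, whose stabilizer is a lattice. Locally on $B^\circ$, these lattices have a basis of holomorphic $1$-forms $\gamma_1,\dotsc,\gamma_{2n}$.

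Let $\nabla$ be the flat connection on the \emph{real} vector bundle underlying $\Omega^1_{B^\circ}$ for which the $\gamma_j$ are flat. We use the same symbol for its pullbacks, and call a subbundle \emph{flat} if $\nabla$ preserves it. In general, $\nabla$ does not commute with multiplication by $i$.

Let $g\colon S\to B^\circ$ be a holomorphic map from a complex manifold, and write a section of $g^*\Omega_B^1$ as $\xi=\sum a_j\gamma_j$ with real functions $a_j$. Then $\xi$ is holomorphic if and only if $\sum\bar\partial a_j\otimes\gamma_j=0$. Equivalently, for each member $t=t_1+it_2$ of a system of holomorphic coordinates on $S$,
\begin{equation}\label{eq:CR}
\nabla_2\xi=i\nabla_1\xi,\qquad\text{where }\nabla_k=\nabla_{\partial/\partial t_k}.
\end{equation}
In particular, flat sections are holomorphic.

Averaging $\omega|_{X_b}$ over all translations of the torus $X_b$ gives an invariant K\"ahler form $\omega_b$ in the same cohomology class. Set
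\[
Q(\xi,\eta)=\omega_b(\xi^\sharp,\eta^\sharp),\qquad \|\xi\|^2=Q(\xi,i\xi).
\]
The real alternating form $Q$ satisfies $Q(i\xi,i\eta)=Q(\xi,\eta)$. It is flat, because $Q(\gamma_j,\gamma_k)$ is the integral of the closed form $\omega$ over a continuously varying $2$-cycle. The hermitian metric $\|\cdot\|$ on $\Omega^1_{B^\circ}$ is the \emph{Hodge metric}. We denote the dual metric on $\shT_{B^\circ}$ in the same way.

The next lemma is all that we need to know about the boundary of $B^\circ$.

\begin{lem}\label{lem:estimates}
The Hodge metric has the following properties.
\begin{enumerate}
\item There is a constant $C$ such that $\|\xi\|\le C|\xi|$ and $|v|\le C\|v\|$ for all covectors $\xi$ and all tangent vectors $v$ on $B^\circ$.
\item Let $N\subseteq\C^n$ be open, and let $p\colon N\to B$ be holomorphic with finite fibers. For any holomorphic vector field $w$ on $N$, the function $\|dp(w)\|^2$, defined on $N^\circ$, is locally integrable on $N$.
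\end{enumerate}
\end{lem}

\begin{proof}
The map $\xi\mapsto\xi^\sharp$ is a morphism of vector bundles $f^*\Omega_B^1\to\shT_X$ on the compact manifold $X$, so $|\xi^\sharp|_\omega\le C|\xi|$. By definition, $\|\xi\|^2$ is the average of $|\xi^\sharp|_\omega^2$ over $X_b$. This proves the first inequality in (1), and the second is its dual.

For (2), consider the $(1,1)$-form $\Theta=f_*(\sigma\wedge\bar\sigma\wedge\omega^{n-1})$ on $B^\circ$ obtained by integrating over the fibers. Given $v\in T_bB$, choose a smooth lift $\tilde v$ along $X_b$ and set $\alpha=\sigma(\tilde v,-)|_{X_b}$. Then $\alpha(\xi^\sharp)=\xi(v)$, so $\alpha$ is the invariant holomorphic $1$-form on $X_b$ that corresponds to $v$. Since $\sigma$ restricts to zero on $X_b$ and $\alpha$ is closed,
\[
-i\,\Theta(v,\bar v)
=\int_{X_b}i\alpha\wedge\bar\alpha\wedge\omega^{n-1}
=\int_{X_b}i\alpha\wedge\bar\alpha\wedge\omega_b^{n-1}
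=c\,\|v\|^2.
\]
Here $c>0$ depends only on $n$ and the volume of $X_b$, hence not on $b$. If $\beta$ is the euclidean K\"ahler form and $K\subseteq N$ is compact, we get
\[
\int_{K^\circ}\|dp(w)\|^2\beta^n
\le C\int_{K^\circ}p^*\Theta\wedge\beta^{n-1}
=C\int_{X\times_BK^\circ}\sigma\wedge\bar\sigma\wedge\omega^{n-1}\wedge\beta^{n-1}.
\]
The last integrand is a smooth form on $X\times N$. The closure of $X\times_BN^\circ$ in $X\times N$ is an analytic subset of pure dimension $2n$, so by Lelong's theorem its intersection with the compact set $X\times K$ has finite volume. The integral is therefore finite.
\end{proof}

\begin{remark}
The description of the metric as a fiber integral goes back to \cite{DW}. Part (1) is \cite[Prop.~3.1]{LT}, where it is deduced from the collapsing of Ricci-flat metrics.
\end{remark}

\section{Flat covectors along rational curves}\label{sec:curves}

We first apply the estimates to a single curve. The freeness in the next lemma appears in \cite[\S2]{BS} and \cite[Lem.~4.1]{LT}. Our argument is a variant of the latter, which Li and Tosatti attribute to P\u{a}un.

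\begin{lem}\label{lem:curve}
Let $g$ be a rational curve that meets $B^\circ$. Then every $\xi\in H^0(\PP^1,g^*\Omega_B^1)$ is flat on $g^{-1}(B^\circ)$. Moreover, $g$ is free, meaning that $g^*\shT_B$ is globally generated.
\end{lem}

\begin{proof}
Set $\eta=i\xi$ and $\varphi=\|\xi\|^2=Q(\xi,\eta)$. In a local coordinate $t_1+it_2$, both $\xi$ and $\eta$ satisfy \eqref{eq:CR}. As $Q$ is flat, alternating, and invariant under $i$, we find
\begin{align*}
\partial_1\varphi&=Q(\nabla_1\xi,\eta)+Q(\xi,\nabla_1\eta)=Q(\xi,\nabla_2\xi)+Q(\eta,\nabla_2\eta),\\
\partial_2\varphi&=Q(\nabla_2\xi,\eta)+Q(\xi,\nabla_2\eta)=-Q(\xi,\nabla_1\xi)-Q(\eta,\nabla_1\eta).
\end{align*}
Differentiating again and using $\nabla_1\nabla_2=\nabla_2\nabla_1$ gives
\[
(\partial_1^2+\partial_2^2)\varphi
=2Q(\nabla_1\xi,\nabla_2\xi)+2Q(\nabla_1\eta,\nabla_2\eta)
=2\|\nabla_1\xi\|^2+2\|\nabla_1\eta\|^2.
\]
So $\varphi$ is subharmonic on the complement of a finite set in $\PP^1$. It is bounded by Lemma~\ref{lem:estimates}(1), hence constant, and therefore $\nabla\xi=0$.

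In particular, a nonzero section of $g^*\Omega_B^1$ cannot vanish at a point of $g^{-1}(B^\circ)$. Thus $g^*\Omega_B^1$ has no line bundle summand of positive degree.
\end{proof}

Now we let the curve move, using standard deformation theory \cite[II.1.7, II.3.4--3.5]{Kollar}. Among the rational curves that meet $B^\circ$, those of the smallest degree form an open subscheme of $\Hom(\PP^1,B)$. Let $H$ be one of its connected components. All curves in $H$ are free, so $H$ is a smooth irreducible variety with tangent spaces $H^0(\PP^1,g^*\shT_B)$. The evaluation map
\[
G\colon\PP^1\times H\to B
\]
is smooth, and so is its restriction to each $\{x\}\times H$.

Let $r$ be the minimum of $h^0(\PP^1,g^*\Omega_B^1)$ on $H$, and let $H'\subseteq H$ be the dense Zariski open subset where it is attained. For $g\in H'$, we have
\begin{equation}\label{eq:splitting}
g^*\shT_B\cong\shO(a_1)\oplus\dotsb\oplus\shO(a_{n-r})\oplus\shO^{\oplus r},
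\qquad a_1\ge\dotsb\ge a_{n-r}\ge1.
\end{equation}
The nonzero map $dg\colon\shO(2)\to g^*\shT_B$ lands in the \emph{ample part} $\bigoplus\shO(a_j)$, and shows that $r<n$ and $a_1\ge2$. By Grauert's theorem, the spaces $H^0(\PP^1,g^*\Omega_B^1)$ form a vector bundle on $H'$. Its pullback to $\PP^1\times H'$ is an algebraic subbundle
\[
\shU\subseteq G^*\Omega_B^1
\]
of rank $r$. On each curve, $\shU$ is the annihilator of the ample part.

The following result is obtained in \cite[\S\S2, 4]{BS} from the fixed part of a variation of Hodge structure, and in \cite{LT} from curvature computations.

\begin{prop}\label{prop:flat}
The subbundle $\shU$ is flat on $(\PP^1\times H')^\circ$.
\end{prop}

\begin{proof}
Let $\Delta\Subset H'$ be a small coordinate polydisk. On $\PP^1\times\Delta$, the bundle $\shU$ has a real frame consisting of holomorphic sections. Let $\xi$ be such a section, and let $t_1+it_2$ be one of the coordinates on $\Delta$. By Lemma~\ref{lem:curve}, $\xi$ is flat in the direction of $\PP^1$. It remains to show that $\eta=\nabla_1\xi$, and with it $i\eta=\nabla_2\xi$, takes values in $\shU$.

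Since $\nabla$ has no curvature, both $\nabla_1\xi$ and $\nabla_2\xi$ are again flat in the direction of $\PP^1$. Hence, on each curve $g^{-1}(B^\circ)\times\{g\}$, the section $\eta$ is holomorphic and $\|\eta\|^2=Q(\nabla_1\xi,\nabla_2\xi)$ is constant.

For $b\in B^\circ$, let $\rho(b)$ be the maximum of $\|v\|$ over $v\in T_bB$ with $|v|=1$. Then $|\eta|\le(\rho\circ G)\|\eta\|$. Lemma~\ref{lem:estimates}(2), applied to coordinate charts of $B$, shows that $\rho\in L^2(B)$. Because $G$ is a submersion, $\rho\circ G\in L^2(\PP^1\times\Delta)$. By Fubini's theorem, the restriction of $\eta$ to $\PP^1\times\{g\}$ is square integrable for almost every $g\in\Delta$. For such $g$, it extends over the punctures to an element of $H^0(\PP^1,g^*\Omega_B^1)$, and so takes values in $\shU$. By continuity, $\eta$ takes values in $\shU$ on all of $(\PP^1\times\Delta)^\circ$.
\end{proof}

\section{The finite covering and its integral subvarieties}\label{sec:cover}

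In this section and the next, we suppose that $r>0$. We are going to regard $\shU$ as a multivalued subbundle of $\Omega_B^1$. The constructions in this section are adapted from \cite{Hwang} and \cite[\S\S4--5]{BS}, but we need much less information about them.

The bundle $\shU$ defines a morphism from $\PP^1\times H'$ to the Grassmann bundle of $r$-dimensional subspaces of $\Omega_B^1$. Let $\Gamma$ be the closure of its image. For $b\in B^\circ$, the connection is trivial along $G^{-1}(b)$, so by Proposition~\ref{prop:flat} the morphism takes only finitely many values there. Thus the irreducible variety $\Gamma$ is generically finite over $B$. Let $p\colon Z\to B$ be the normalization of $B$ in the function field of $\Gamma$. Then $p$ is finite, and since $\PP^1\times H$ is normal, $G$ factors as
\[
\PP^1\times H\xrightarrow{\ q\ }Z\xrightarrow{\ p\ }B.
\]
The connected group $\Aut(\PP^1)$ acts on $\PP^1\times H$ by reparametrization. It leaves $G$ invariant, and hence also $q$.

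Choose a dense Zariski open subset $B'\subseteq B^\circ$ so small that $Z'=p^{-1}(B')$ is \'etale over $B'$, coincides with the part of $\Gamma$ over $B'$, and lies in $q(\PP^1\times H')$. A point $z\in Z'$ is then a subspace $U_z\subseteq T^*_{p(z)}B$, and \emph{distinct points in a fiber of $p$ are distinct subspaces}. The $U_z$ form a subbundle $\shU_Z\subseteq p^*\Omega_B^1$ on $Z'$, whose pullback under $q$ is $\shU$. It is flat, by Proposition~\ref{prop:flat} and because $q$ is smooth over $Z'$.

Let $\shW\subseteq\shT_{Z'}\cong p^*\shT_{B'}$ be the annihilator of $\shU_Z$. As $Z$ is normal, $\shW$ extends to a subbundle of the tangent bundle on a smooth open subset of $Z$ whose complement has codimension at least two. Our goal is to show that $\shW$ is tangent to the ramification divisor. This takes two observations about the image of $q$.

\begin{lem}\label{lem:etale}
The morphism $p$ is \'etale at every point of $q(\PP^1\times H)$.
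\end{lem}

\begin{proof}
The submersion $G$ has a local holomorphic section through any point $(x,g)$. Composing with $q$ gives a local section of $p$ through $z=q(x,g)$. Its image is an $n$-dimensional analytic germ in $(Z,z)$, which is irreducible by normality. So the section is a local inverse of $p$.
\end{proof}

The second observation is the only place where we use the minimality of the degree to control $\shU$.

\begin{lem}\label{lem:leaf}
Every $z\in Z'$ lies on an irreducible closed subvariety $P\subseteq Z$ such that
\begin{enumerate}
\item the tangent space to $P$ at a general point is the fiber of $\shW$;
\item $P$ is contained in $q(\PP^1\times H)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $z=q(x_0,g_0)$ with $g_0\in H'$, and set $b=p(z)$. Let $H_0$ be the connected component through $g_0$ of the smooth variety $\{g\in H'\mid g(x_0)=b\}$. We take $P$ to be the closure of $q(\PP^1\times H_0)$.

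The tangent space to $H_0$ at $g$ consists of the sections of $g^*\shT_B$ that vanish at $x_0$. By \eqref{eq:splitting}, their values at any $x\ne x_0$ fill out the fiber of the ample part, which also contains the image of $dg$. So the differential of $G|_{\PP^1\times H_0}$ at $(x,g)$ has as its image the annihilator of $\shU$. Since $P$ meets $Z'$, generic smoothness gives (1).

Any point of $P$ is a limit of points $q(x_k,g_k)$ with $g_k\in H_0$. A subsequence of the $g_k$ converges to an unmarked stable map of genus zero whose image contains $b$. Some nonconstant component of the limit passes through $b\in B^\circ$, and by minimality it carries the entire degree. As $B$ is Fano, there is no other nonconstant component, and so by stability the domain is $\PP^1$. Thus, after reparametrization, the $g_k$ converge to a rational curve $g$ of minimal degree through $b$. It belongs to the connected component $H$. Reparametrization does not affect $q$, and we may assume that the $x_k$ converge to some $x\in\PP^1$. The given point is then $q(x,g)$, which proves (2).
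\end{proof}

\begin{prop}\label{prop:tangent}
If $p$ ramifies along a prime divisor $E\subseteq Z$, then $\shW$ is tangent to $E$ at general points of $E$.
\end{prop}

\begin{proof}
A general point $z_0\in E$ has a smooth neighborhood $N$ on which $\shW$ is a subbundle, and such that $N\setminus E\subseteq Z'$. Suppose that a local section $v$ of $\shW$ is transverse to $E$ at $z_0$. A small integral disk of $v$ through $z_0$ then contains a point $z\in Z'$. Let $P$ be the subvariety through $z$ from Lemma~\ref{lem:leaf}. The vector field $v$ is tangent to $P$ on a dense subset, so it preserves the ideal sheaf of $P$. Hence the whole disk lies in $P$, and in particular $z_0\in P\subseteq q(\PP^1\times H)$. This contradicts Lemma~\ref{lem:etale}.
\end{proof}

\section{Ruling out ramification}\label{sec:ramification}

We now compare two branches of $\shU$ near a ramification divisor. Flatness keeps the angle between them constant, and we will see that this is incompatible with Proposition~\ref{prop:tangent}.

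\begin{prop}\label{prop:descent}
The morphism $p\colon Z\to B$ is an isomorphism.
\end{prop}

\begin{proof}
The complement in $B$ of a closed subvariety of codimension at least two is simply connected. It is therefore enough to show that $p$ is unramified in codimension one. Suppose that it ramifies along a prime divisor $E$. Around a general point of $E$, choose a polydisk $N$ with coordinates $(s,y)\in\C\times\C^{n-1}$, and coordinates on $B$, such that
\[
p(s,y)=(s^m,y),\qquad m\ge2,\qquad N\setminus Z'=N\cap E=\{s=0\}.
\]
By Proposition~\ref{prop:tangent}, we may assume that $\shW|_N$ has a frame $v_1,\dotsc,v_{n-r}$ of holomorphic vector fields tangent to $E$.

Let $\tau(s,y)=(e^{2\pi i/m}s,y)$. For $z\in N\setminus E$, the subspaces $U_z$ and $U_{\tau(z)}$ of $T^*_{p(z)}B$ are distinct and have the same dimension. Let $\pi$ and $\pi'$ be the orthogonal projections onto them for the Hodge metric. The operator norm $\delta$ of $(1-\pi)\pi'$ is then positive. Since $dp(\shW_z)$ is the annihilator of $U_z$, we have
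\begin{equation}\label{eq:delta}
\delta=\max\bigl\{\,|\xi(v)| : \xi\in U_{\tau(z)},\ v\in dp(\shW_z),\ \|\xi\|=\|v\|=1\,\bigr\}.
\end{equation}

We claim that $\delta$ does not depend on $z$. The orthogonal complement of a complex subspace is the same as its complement with respect to $Q$. Because $Q$, $\shU_Z$, and $\tau^*\shU_Z$ are all flat, $\pi$ and $\pi'$ are flat endomorphisms. Now $\delta^2$ is the largest eigenvalue of the flat endomorphism $\pi'(1-\pi)\pi'$, so it is constant on the connected set $N\setminus E$.

Next we bound $\delta$ from above. The tangency of the $v_j$ to $E$ has two consequences. First, $\tau$ is the identity on $E$, so $v_j$ and $\tau^*v_j$ agree along $E$. Thus
\[
v_j-\tau^*v_j=s\,w_j
\]
for holomorphic vector fields $w_j$ on $N$. Second, $p|_E$ is an immersion on $N\cap E$, so the vectors $dp(v_j)$ are linearly independent at every point of $N$, including the points of $E$. After shrinking $N$, Lemma~\ref{lem:estimates}(1) therefore gives a uniform bound
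\[
\max_j|c_j|\le C\|v\|\qquad\text{for } v=\sum_jc_j\,dp(v_j)\in dp(\shW_z),\quad z\in N\setminus E.
\]
Take $\xi$ and $v$ as in \eqref{eq:delta}. The value of $dp(\tau^*v_j)$ at $z$ is the value of $dp(v_j)$ at $\tau(z)$, and this is annihilated by $\xi$. Hence $\xi(v)=s\sum_jc_j\,\xi(dp(w_j))$, and so
\[
\frac{\delta}{|s|}\le C\sum_j\|dp(w_j)\|\qquad\text{on }N\setminus E.
\]
By Lemma~\ref{lem:estimates}(2), the right-hand side is locally square integrable on $N$. The left-hand side is not, because $\delta$ is a positive constant. This is a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Once $\shU$ is known to be single-valued, its determinant gives a holomorphic form on $B$, and this finishes the argument.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $r>0$. By Proposition~\ref{prop:descent}, $\shU_Z$ is an algebraic subbundle of $\Omega^1_{B'}$. It extends to a subbundle $\shU_B\subseteq\Omega^1_{B\setminus\Sigma}$, where $\Sigma$ is closed of codimension at least two. The determinant of $\shU_B$ extends to a line bundle $L$ on $B$, and by Hartogs' theorem there is a nonzero morphism $L\to\Omega_B^r$.

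Since $G$ is smooth, $G^{-1}(\Sigma)$ has codimension at least two in $\PP^1\times H$, and cannot dominate $H$. So a general $g\in H'$ avoids $\Sigma$ and meets $B'$. The subbundles $g^*\shU_B$ and $\shU|_{\PP^1\times\{g\}}\cong\shO^{\oplus r}$ of $g^*\Omega_B^1$ agree over $g^{-1}(B')$, hence everywhere. It follows that $\deg g^*L=0$. As $\Pic(B)\cong\Z$, the line bundle $L$ is trivial. Thus $H^0(B,\Omega_B^r)\ne0$, contrary to Theorem~\ref{thm:base}.

Therefore $r=0$. By \eqref{eq:splitting} and the inequality $a_1\ge2$, the curves in $H$ have degree at least $n+1$. Their degree is minimal among rational curves that meet $B^\circ$, so Theorem~\ref{thm:CMSB} gives $B\cong\PP^n$.
\end{proof}

\begin{remark}
An example from \cite[\S7]{BS} shows why Proposition~\ref{prop:tangent} is needed. For an elliptic K3 surface $S$, consider the fibration $S^{[2]}\to\PP^2$ and the double covering $\PP^1\times\PP^1\to\PP^2$. The conormal bundles of the two rulings are generically flat, and they are exchanged by the covering involution. There is no conflict with Section~\ref{sec:ramification}, because the rulings are transverse to the ramification divisor.
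\end{remark}

\begin{remark}
The irreducibility of $X$ enters only through Theorem~\ref{thm:base}. The same proof therefore applies to any Lagrangian fibration of a compact K\"ahler holomorphic symplectic manifold over a Fano manifold of Picard number one.
\end{remark}

\end{document}
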